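# Safe split points for longest-match lexing: an optimal algorithm, hardness over two letters, and exact state complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A letter is *safe* for a longest-match lexer if cutting the input before it never changes the stream of non-discarded tokens. Nidhögg showed that safety is PSPACE-complete over three letters, with a procedure whose analysis gives time $16^n\cdot\mathrm{poly}$ for an $n$-state lexer. We decide safety in time $O(|\Sigma|n^3 2^r)$, where $r<n$ counts only the states from which the lexer may have to back up. The base 2 is optimal under the Strong Exponential Time Hypothesis, and unconditionally for algorithms that print a counterexample. We prove PSPACE-completeness over two letters, even for a finite token set with one token kind. Finally, the completely tokenizable words need exactly $(n+1)2^{n-2}+1$ nondeterministic states in the worst case, which closes a gap of order $n$.

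## 1. The problem and the results

A *token automaton* is a partial DFA with $n$ states, alphabet $\Sigma$, initial state $q_0$ and a set $F$ of accepting states. Each accepting state carries a *kind*, and each kind is *kept* or *discarded*. We assume the automaton is trim, and write $qw$ for the state reached from $q$ on $w$.

A *token* is a nonempty word $t$ with $q_0t\in F$. The scanner repeatedly removes the longest token that is a prefix of the remaining input, and halts if there is none. Let $C$ be the set of words it consumes completely. For $w\in C$, let $\mathrm{out}(w)$ be the sequence of pairs (kind, length) of the kept tokens.

Fix a letter $b$. A *cut* of $w\in C$ is a factorization $w=uv$ with $u\ne\varepsilon$ and $v\in b\Sigma^*$. It is *good* if
$$u,v\in C\quad\text{and}\quad \mathrm{out}(w)=\mathrm{out}(u)\,\mathrm{out}(v),$$
and *bad* otherwise. The letter $b$ is *safe* if no word has a bad cut. This is "safety modulo $I$" in [1].

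### Previous results

Nidhögg [1] characterizes the safe letters by a linear-time test when no kind is discarded. For the general problem he proves the following.

- Safety is decidable (Theorem 5 there). The procedure uses graphs with up to $16(n+1)^24^n$ vertices and a quadratic test on them. This gives time $O(|\Sigma|n^416^n)$ and counterexamples of length $O(n^24^n)$.
- Safety is PSPACE-complete over three letters (Theorem 6). This holds with a single discarded kind, and also with two kinds and $C=\Sigma^*$. The hard instances have infinitely many tokens.
- For an explicitly listed vocabulary with $P$ prefixes and maximum word length $L$, safety is decidable in time $O(|\Sigma|P^4L)$ (Theorem 7).
- For $n\ge3$, the worst-case size of a smallest NFA for $C$ lies between $2^n$ and $(n+1)2^{n-2}+1$. For $\Sigma^*\setminus C$ it lies between $3\cdot2^{n-1}-3$ and $(n+3)2^{n-2}+1$. The lower bounds use five letters, and both gaps are left open (Proposition 6 and the discussion after it).

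The subsequent papers [2, 3, 4] study windows that force a token boundary and more general tokenizers. To our knowledge the bounds above are the best known.

### New results

A *backtracking state* is a non-accepting state reachable from an accepting state. Let $B$ be the set of these states and $r=|B|<n$. The *lookahead set* of a word $v$ is
$$\Lambda(v)=\{q\in F\cup B:\ qy\in F\text{ for some prefix }y\text{ of }v\},$$
where $y$ may be empty. Let $K$ be the number of distinct lookahead sets. Each contains $F$, so $K\le2^r$.

**Theorem 1.** Safety is decidable in time $O(|\Sigma|\,n^2K\log(2nK))$, and hence in time $O(|\Sigma|\,n^32^r)$. If $b$ is unsafe, the algorithm returns a word of length $O(n^2K)$ with a bad cut.

**Theorem 2.** The following hold even with a single, discarded kind.

(a) There are unsafe instances with $n\to\infty$ and $|\Sigma|=n^{O(1)}$ in which every word with a bad cut has length at least $2^{n-o(n)}$.

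(b) Under the Strong Exponential Time Hypothesis (SETH), no algorithm decides safety in time $(2-\epsilon)^n|\Sigma|^{O(1)}$ for any $\epsilon>0$.

(c) Under SETH, no algorithm decides safety in time $(2-\epsilon)^rn^{O(1)}$ for any $\epsilon>0$, even over seven letters.

**Theorem 3.**

(a) Safety is PSPACE-complete over two letters, even for acyclic token automata with a single, discarded kind.

(b) Safety is decidable in polynomial time over one letter, and over two letters when $C=\Sigma^*$.

So, unless P = PSPACE, the smallest hard alphabets for the two families of [1, Theorem 6] have exactly two and three letters. Moreover, the tractability of listed vocabularies does not extend to finite vocabularies given by automata.

**Theorem 4.** For every $n\ge3$ there is an $n$-state token automaton over four letters such that every NFA for $C$ has at least $(n+1)2^{n-2}+1$ states, and every NFA for $\Sigma^*\setminus C$ has at least $(n+1)2^{n-2}$ states.

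With the upper bounds of [1], the worst case for $C$ is therefore exactly $(n+1)2^{n-2}+1$. For the complement it is $(1+O(1/n))\,n2^{n-2}$; we do not determine its exact value.

## 2. The algorithm

The procedure of [1] runs the whole scan and the split scan side by side, each with its own set of states. We first separate the two chunks. The remaining two scans then read the same suffix and can share one lookahead set.

Let $Z=\{q_0x: x\neq\varepsilon,\ q_0xb\text{ is defined}\}$.

**Lemma 1.** Every word with a bad cut has a suffix with a bad cut strictly inside its first token. The letter $b$ is safe if and only if the following three conditions hold.

- **(D)** Every token containing $b$ at a non-initial position is discarded.
- **(L)** If $x\ne\varepsilon$ and $q_0xb$ is defined, then $x\in C$ and $\mathrm{out}(x)=\varepsilon$.
- **(R)** Let $q\in Z$, $y\in b\Sigma^*$ and $v\in C$, and let $y$ be the longest prefix of $yv$ leading from $q$ into $F$. Then $yv\in C$ and $\mathrm{out}(yv)=\mathrm{out}(v)$.

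*Proof.* Deleting a suffix of the input does not change the tokens that end at or before the point of deletion. The scan from a token boundary depends only on the remaining input. Hence a cut at a token boundary is good, and a cut inside a token is good exactly when it is good after the earlier tokens are removed. This proves the first claim.

Suppose $b$ is safe, and let $xy$ be a token with $x\ne\varepsilon$ and $y\in b\Sigma^*$. Then $x,y\in C$ and $\mathrm{out}(xy)=\mathrm{out}(x)\mathrm{out}(y)$. The left side is empty or a single pair with length $|xy|$. The right side contains no pair with that length, so both sides are empty. This gives (D). It also gives (L), since by trimness every $x$ in (L) extends to such a token.

Now assume (D) and (L). The cuts inside a first token are exactly the factorizations $x\cdot yv$ with $x\neq\varepsilon$ and with $q=q_0x$, $y$, $v$ as in (R). For these, $\mathrm{out}(xyv)=\mathrm{out}(v)$ and $\mathrm{out}(x)=\varepsilon$. So such a cut is good exactly when the conclusion of (R) holds. ∎

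We need a fast test for equality of outputs. The next lemma is essentially due to Karhumäki, Rytter and Jarominek [5]. We include a proof.

**Lemma 2.** Let a digraph have $N$ vertices, $E$ edges, a source and a sink. Let each edge $e$ carry words $f_1(e),f_2(e)$ of bounded length over an alphabet of size $O(N)$. In time $O((N+E)\log N)$ one can decide whether $f_1=f_2$ on all source–sink paths, and otherwise find a violating path with fewer than $2N$ edges.

*Proof.* Delete the vertices on no source–sink path. Breadth-first search gives a tree of paths $\alpha_v$ from the source to each $v$, and a tree of paths $\beta_v$ from each $v$ to the sink.

It suffices to test the paths $\alpha_ue\beta_v$ for the edges $e:u\to v$. Suppose they all pass, and put $d(\pi)=f_1(\pi)^{-1}f_2(\pi)$ in the free group. Then $d(\alpha_ue)=f_1(\beta_v)f_2(\beta_v)^{-1}$ for every edge $e$ into $v$, including the tree edge. Hence $d(\alpha_ue)=d(\alpha_v)$. By induction, every path from the source to $v$ has value $d(\alpha_v)$. At the sink this value is $1$.

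To run the tests, label each tree once by $f_1$ and once by $f_2$. Contract edges with empty labels and subdivide edges with longer labels. This gives four letter-labelled trees with $O(N)$ nodes. By doubling [6], give every directed path of length $2^j$ in these trees an integer name, with equal names exactly for equal words. Also store ancestor pointers for the distances $2^j$. Each $j$ takes time $O(N)$ by radix sort.

Two tree paths can now be compared in time $O(\log N)$. Each word $f_i(\alpha_ue\beta_v)$ consists of two tree paths and $O(1)$ letters, so one test splits into $O(1)$ such comparisons. ∎

*Proof of Theorem 1.* We have
$$\Lambda(\varepsilon)=F,\qquad \Lambda(av)=a*\Lambda(v),\qquad\text{where } a*X=F\cup\{q\in B:qa\in X\}.$$
So all lookahead sets and the operation $*$ can be computed in time $O(|\Sigma|nK)$. This is the right-to-left automaton of a bimachine [7]. Li and Mamouras [8] use such a pass to tokenize a given input.

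*One scan.* Given the lookahead sets, a scan needs only its current state $p$. On the first letter $a$ it enters $q_0a$. On a later letter $a$, followed by a suffix with lookahead set $X$, it acts as follows.

- If $p\in F$ and $pa$ is undefined or outside $X$, it ends the current token before $a$ and enters $q_0a$.
- Otherwise it enters $pa$.

An undefined state is replaced by an absorbing failure state. In an accepting state, this rule ends the token exactly when no longer match exists. If the current token start has no match at all, the rule never restarts and never enters $F$. Hence the rule finds the scanner's tokens, and it finishes in $F$ exactly when the scan is complete.

As in [1], encode a kept token of kind $t$ and length $\ell$ by $z^\ell t$, where $z$ is a new symbol. This encoding is injective on streams. To produce it, guess at each token start whether the token is kept, and if so emit $z$ for each letter. At the token's end, check the guess and emit the kind if it is kept. A *configuration* is a state together with this guess. There are $O(n)$ configurations.

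*Testing (D).* This is reachability in the token automaton.

*Testing (L).* Use vertices $(X,q,c)$, where $q$ is the state of the token automaton on the whole word read so far and $c$ is a configuration. Add a flag recording whether a kept token has occurred. An edge labelled $a$ leads from first component $a*X$ to first component $X$ and updates the other components.

Paths may begin with any lookahead set but must end with $F$. The first components are determined from right to left, so along such a path they are the true lookahead sets of the word read. Thus (L) fails exactly when some such path reads a nonempty word and ends with $qb$ defined and with a scan that is incomplete or contains a kept token. This is a reachability question.

*Testing (R).* Use vertices $(X,c_1,c_2)$, with $X$ treated in the same way. The edges out of the source read $b$. They put the first scan in a state $qb$ with $q\in Z$ and the guess "discarded", which is correct by (D). They start the second scan in $q_0b$. Afterwards both scans follow the rule above with the same $X$.

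The paths that end with $X=F$ and with the first scan complete spell exactly the words $yv$ of (R). Reachability tests whether the second scan can be incomplete on such a path. If it cannot, add edges to a sink that check the last guesses and emit the last kinds. The two outputs then encode $\mathrm{out}(v)$ and $\mathrm{out}(yv)$, and Lemma 2 compares them.

Both graphs have $O(n^2K)$ vertices and $O(|\Sigma|n^2K)$ edges, which gives the time bound. A violating path has length $O(n^2K)$. By the proof of Lemma 1, adding $O(n)$ letters turns it into a word with a bad cut. ∎

**Corollary.** Safety is decidable in polynomial time in each of the following cases.

1. $r=O(\log n)$. For scanners that never back up ($r=0$), the time is $O(|\Sigma|n^2\log 2n)$.
2. Every walk inside $B$ has at most $d$ states, for a fixed $d$.
3. The vocabulary is listed. The time is then $O(|\Sigma|P^3L\log P)$.
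4. $|\Sigma|=1$.

*Proof.* In case 1, $K\le2^r$. In case 2, $\Lambda(v)$ depends only on the first $d$ letters of $v$, so $K\le(|\Sigma|+1)^d$. In case 3, use the trie, so $n=P$. The set $\Lambda(v)$ depends only on the longest prefix of $v$ that is a suffix of a token, so $K\le PL+1$. In case 4, the sets $\Lambda(a^i)$ form an increasing chain, so $K\le n$. ∎

## 3. The base 2 is optimal

A *pebble system* consists of a finite set $G$ of points, a trap $T\notin G$ and an alphabet $\Gamma$. Each letter $a$ acts as a map on $G\cup\{T\}$ fixing $T$, and may have a drop point $\mathrm{in}(a)\in G$. Reading $a$ moves all pebbles and then drops a new pebble on $\mathrm{in}(a)$, if this is defined.

Initially there are no pebbles. A word is *clean* if no pebble reaches $T$. Equivalently, it has no suffix $au$ with $\mathrm{in}(a)u=T$.

The next lemma adapts the wrappers and testers of [1, Theorem 6].

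**Lemma 3.** Let $W\subseteq\Gamma^*$ be accepted by a partial DFA with $\ell$ states. There is a token automaton over $\Gamma\cup\{\langle,\#,\rangle\}$ with one discarded kind, $n\le|G|+\ell+5$ and $r\le|G|+1$, in which $\#$ is unsafe if and only if $W$ contains a clean word. Every word with a bad cut has a clean word of $W$ as a factor.

*Proof.* The tokens are:

- all single letters except $\rangle$;
- the *testers* $c\,a\,u\,\rangle$, with $c\in\Gamma\cup\{\#\}$, $a\in\Gamma$, $u\in\Gamma^*$ and $\mathrm{in}(a)u=T$;
- the *wrappers* $\langle\#w$ for each $w\in\Gamma^*$ on which the DFA is defined, and $\langle\#w\rangle$ for each $w\in W$.

The automaton has the non-accepting states $q_0$, $T$ and the points of $G$. Its accepting states are the states of the DFA, one state after an initial $c$, one after $\langle$, and one after $\rangle$. No transition enters $q_0$. This gives the bounds on $n$ and $r$.

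By Lemma 1 it suffices to consider cuts inside the first token. Such a cut is $\langle\ \cdot\ \#w'v$, where $\langle\#w'$ is the first token and $v\in C$. The left chunk is a token. While the scan of the right chunk stands inside $\#w'$, it emits single letters or a tester, and a tester ends at the first $\rangle$.

Suppose $w'$ contains no $\rangle$. Then the scan reaches either the start of $v$ or the position after the first $\rangle$ of $v$. The latter is a token boundary of $v$, since $\rangle$ occurs only at the ends of tokens. So the cut is good.

Otherwise $w'=w\rangle$ with $w\in W$. If $w$ is not clean, the scan emits a tester and reaches the start of $v$, so the cut is good. If $w$ is clean, the scan reaches $\rangle$ and halts. This last case occurs for every clean $w\in W$, with $v=\varepsilon$. ∎

Now let $G$ consist of blocks $G_1,\dots,G_t$ of $2s$ points each, and put $m=2st$. We use two types of *instruction*.

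- $\mathrm{drop}(x)$ fixes all points and drops a pebble on $x$.
- $\mathrm{move}(D,E)$, for $s$-subsets $D,E$ of one block, maps $D$ bijectively onto $E$. It maps the rest of that block to $T$ and fixes the other blocks.

If exactly $s$ points of the block are occupied, then $\mathrm{move}(D,E)$ avoids the trap precisely when these points form $D$.

A *program* is a directed multigraph with a start vertex, a halt vertex and an instruction on each edge. Its size $M$ is its number of vertices and edges. A *run* is a walk from start to halt. It is clean if its sequence of instructions is clean.

**Lemma 4.** From a program one can construct, in time polynomial in $m$ and $M$, two instances with one discarded kind:

(i) one with $n\le m+O(\log M)$ and $|\Sigma|=O(M)$;

(ii) one with $|\Sigma|=7$, $r\le m+1$ and $n\le(mM)^{O(1)}$.

Each is unsafe exactly when the program has a clean run. Every word with a bad cut is at least as long as a shortest clean run.

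*Proof.* (i) Add a block $G_0$ of $2h$ points, where $h=\lceil\log_2M\rceil$. Assign distinct $h$-subsets $P_v\subseteq G_0$ to the vertices $v$. Each edge $u\to v$ becomes a letter that performs its instruction and also $\mathrm{move}(P_u,P_v)$ on $G_0$.

Add letters $\iota_1,\dots,\iota_h$ that drop pebbles on the points of $P_{\rm start}$, and a letter $\eta=\mathrm{move}(P_{\rm halt},P_{\rm halt})$. The language
$$W=\iota_1\cdots\iota_h\,(\text{edges})^*\,\eta$$
has a DFA with $h+2$ states. The pebbles in $G_0$ avoid the trap exactly when the edges form a run. Apply Lemma 3.

(ii) Use four letters: an $m$-cycle $\rho$, a transposition $\sigma$ of two points adjacent on that cycle, a letter dropping a pebble on one fixed point, and a letter sending that point to $T$. Every permutation of $G$ is a word of polynomial length in $\rho,\sigma$. Hence every instruction is performed by a word of polynomial length.

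Prefix the word for the $j$-th edge with $\sigma^{2j}\rho^m$, which acts as the identity. The edge words now form a prefix code. So the set $W$ of their concatenations along runs has a DFA of polynomial size. Apply Lemma 3. ∎

*Proof of Theorem 2.* Given $N$, put
$$s=\lceil\log_2N\rceil,\qquad \gamma=\Big\lfloor\log_2\binom{2s}{s}\Big\rfloor=2s-O(\log s),\qquad t=\lceil N/\gamma\rceil .$$
Then $m=N+o(N)$ and $2^\gamma=O(N^2)$. In each block $G_i$ fix distinct $s$-subsets $D_i(j)$ for $0\le j<2^\gamma$. Both programs below begin by dropping pebbles on all points of all the sets $D_i(0)$.

(a) The program continues at a vertex $v_1$ and halts at $v_{t+1}$. For $1\le i\le t$ it has

- edges $v_i\to v_1$ with $\mathrm{move}(D_i(j),D_i(j+1))$ for $j<2^\gamma-1$;
- an edge $v_i\to v_{i+1}$ with $\mathrm{move}(D_i(2^\gamma-1),D_i(0))$.

This is a $t$-digit counter of size $N^{O(1)}$. Its unique clean run counts through all $2^{\gamma t}\ge2^N$ values. Lemma 4(i) gives $n\le N+o(N)$, which proves (a).

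(b), (c) SETH [9] states that for no $\epsilon>0$ can $k$-SAT on $N$ variables be solved in time $O((2-\epsilon)^N)$ for all $k$. Take a $k$-CNF formula and, as in [10], divide its variables into $t$ groups of at most $\gamma$. Read the bits of $j$ as an assignment to a group.

The program is a chain of bundles of parallel edges. First, for each $i$, one bundle contains $\mathrm{move}(D_i(0),D_i(j))$ for all $j$. Then, for each clause, one bundle contains $\mathrm{move}(D_i(j),D_i(j))$ for all $(i,j)$ such that assignment $j$ to group $i$ satisfies the clause.

A clean run exists exactly when the formula is satisfiable, and $M=N^{O(k)}$. By Lemma 4(i) or (ii), respectively, an algorithm as in (b) or (c) would solve $k$-SAT in time $(2-\epsilon)^N2^{o(N)}$ for every $k$. This contradicts SETH. ∎

## 4. Two letters

Let $\Sigma=\{0,1\}$ and $b=1$. No letter can now be reserved to mark the intended cut, so the reduction must control the cuts before every $1$.

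### Proof of Theorem 3(a)

Membership in PSPACE is [1, Theorem 5]. For hardness we use the standard description of a computation by forbidden windows [11].

**The computation.** Fix a deterministic polynomial-space Turing machine for a PSPACE-complete language. On a given input, write its successive configurations as words of a common polynomial length $m\ge2$, each including a separator. Repeat the halting configuration forever. This gives an infinite word $\omega=\omega_1\omega_2\cdots$ over a fixed alphabet $\Gamma_0$ with
$$\omega_{i+m+1}=\lambda(\omega_i,\omega_{i+1},\omega_{i+2})\qquad(i\ge1)$$
for a fixed map $\lambda:\Gamma_0^3\to\Gamma_0$. We may assume that the machine accepts exactly when a fixed letter $h$ occurs in $\omega$.

Let $\Gamma=\Gamma_0\cup\{g,s\}$, with two new letters, and let $k=m+3$. Let $\Phi$ consist of the words $u\in\Gamma^k$ such that

- $u_1=g$ and $u\ne gs\,\omega_1\cdots\omega_{m+1}$, or
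- $u_1,u_2,u_3\in\Gamma_0$ and $u_{m+2}\ne\lambda(u_1,u_2,u_3)$.

The set $\Phi$ has a DFA of polynomial size, and none of its words begins with $s$. The word $gs\omega$ has no factor in $\Phi$. Conversely, induction on the position gives:

(∗) If $|x|\ge k$ and $gsx$ has no factor in $\Phi$, then $x$ without its last letter is a prefix of $\omega$.

**The tokens.** Identify $\Gamma$ with $\{1,\dots,J\}$ so that $s=J$. Let $\varphi$ be the morphism with $\varphi(c)=10^{4c}$. Put
$$\Phi_\varepsilon=\Phi,\qquad\Phi_{000}=\Phi\cup h\Gamma^{k-1}.$$
With $e$ ranging over $\{\varepsilon,000\}$, the tokens are:

- (T1) $00$ and $000$;
- (T2) $e\,10^{4j+1}$ for $0\le j\le J$;
- (T3) $\varphi(c)$ for $c\ne s$;
- (T4) $\varphi(gs)$ and $\varphi(gs)0$;
- (T5) $e\,\varphi(u)\,10^i$ for $u\in\Phi_e$ and odd $i\le4J+1$.

All have one discarded kind, so a cut is good exactly when both chunks lie in $C$. The token set is finite, and it is the union of a fixed number of languages with DFAs of polynomial size. Hence an acyclic token automaton for it can be built in polynomial time.

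**The language $C$.** A *block* of a word is a maximal factor $10^i$. It is a *letter block* if it equals some $\varphi(c)$. In every token, all blocks but the last are letter blocks, and every $1$ is followed by $0$. The scanner halts if it stands at a single $0$ followed by $1$ or by the end of the input.

Let $e\in\{\varepsilon,000\}$ and $y\in\Gamma^*$. Call a position of $y$ *shifted* if $e=000$, or if some earlier $s$ in $y$ is not immediately preceded by $g$. Call $(e,y)$ *valid* if

- (V1) $y$ has no factor $uc$ with $u\in\Phi$ and $c\in\Gamma$, and
- (V2) no shifted occurrence of $h$ is followed by $k$ or more letters.

**Claim.** Let $z$ be empty or begin with a block that is not a letter block. Then $e\varphi(y)z\in C$ if and only if $(e,y)$ is valid and $z\in C$.

*Proof.* If $z\ne\varepsilon$, let $10^i$ be its first block. If $i=0$, neither $z$ nor $e\varphi(y)z$ lies in $C$. So assume $i\ge1$.

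Consider the scan when its remaining input is $e'\varphi(y')z$, with $e'\in\{\varepsilon,000\}$ and $y'$ a suffix of $y$. If $y'=z=\varepsilon$, it succeeds by (T1).

Suppose the next token reaches into $z$. Then one of the following holds:

- it has type (T2) and $y'=\varepsilon$;
- it has type (T4), $y'=g$ and $i>4J$;
- it has type (T5) and $y'\in\Phi_{e'}$.

In each case $|y'|\le k$, so no violation of (V1) or (V2) starts in $y'$. The token ends in the first block of $z$, and what happens next depends only on $z$.

- If $i>4J$, the token leaves exactly $i-4J-1$ zeros of the block.
- If $i<4J$ is odd, it leaves no zeros or two. In the latter case $00$ is emitted next. The scan thus reaches the end of the block.
- If $i<4J$ is even, then $i\equiv2\pmod4$. The token leaves one zero and the scan halts.

The same description applies to the scan of $z$ alone. Hence from this point the scan succeeds exactly when $z\in C$.

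In the remaining situation, $y'\neq\varepsilon$ and the next token does not reach into $z$. The first applicable case below describes the step.

1. $y'$ begins with $uc$, where $u\in\Phi_{e'}$ and $c\in\Gamma$. The token is $e'\varphi(u)10^{4c-1}$. It leaves one zero and the scan halts.
2. $e'=\varepsilon$ and $y'$ begins with $gs$. The token is $\varphi(gs)$, and $e'$ stays empty.
3. $e'=\varepsilon$ and $y'$ begins with $c\ne s$. The token is $\varphi(c)$, and $e'$ stays empty.
4. $y'$ begins with $c$, and $e'=000$ or $c=s$. The token is $e'10^{4c-3}$, and the new $e'$ is $000$.

Thus $e'=000$ exactly at the shifted positions. Steps 2–4 skip no position of $y$ except an $s$ in case 2, and no violation starts with $s$. So case 1 occurs at some step exactly when $(e,y)$ is invalid. ∎

**If the machine accepts, then $1$ is unsafe.** Choose a prefix $xc$ of $\omega$ with $x\in\Gamma^*h\Gamma^{k-1}$ and $c\in\Gamma$. The pair $(\varepsilon,gsxc)$ is valid, whereas $(\varepsilon,sxc)$ violates (V2). By the Claim, $\varphi(g)\cdot\varphi(sxc)$ is a bad cut.

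**If $1$ is unsafe, then the machine accepts.** By Lemma 1, some $w\in C$ has a bad cut inside its first token. That token has type (T2), (T4) or (T5). Hence $w=e\varphi(y)z$ as in the Claim, and the chunks are $e\varphi(y_1)$ and $\varphi(y_2)z$ for some factorization $y=y_1y_2$.

By the Claim, $(e,y)$ is valid and $z\in C$. Validity passes to prefixes, so the left chunk lies in $C$. Therefore the right chunk does not, and $(\varepsilon,y_2)$ is invalid. This pair inherits (V1), so it violates (V2).

Thus $y_2$ contains an $s$, later an $h$, and then at least $k$ more letters. Since $(e,y)$ satisfies (V2), this $s$ is immediately preceded by $g$ in $y$. So $y$ has a factor $gsxc$ with $x\in\Gamma^*h\Gamma^{k-1}$ and $c\in\Gamma$. By (V1), $gsx$ has no factor in $\Phi$. By (∗), $h$ occurs in $\omega$.

Since PSPACE is closed under complement, part (a) follows. ∎

### Proof of Theorem 3(b)

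The one-letter case is in the Corollary. Let $C=\{0,1\}^*$. The *pieces* of a word are obtained by cutting it before every non-initial $1$. Let $H(w)$ be the concatenation of the outputs of the pieces of $w$. Then $1$ is safe exactly when $\mathrm{out}=H$.

We show that this is equivalent to (D) together with:

- (L′) every piece of a token other than its last has empty output;
- (R′) condition (R) holds whenever $yv\in10^*$.

If $1$ is safe, these follow from Lemma 1 and $\mathrm{out}=H$.

Conversely, assume them and use induction on $|w|$. Write $w=t0^iv$, where $t$ is the first token and $v$ is empty or begins with $1$. Then $t$ is also the first token of $t0^i$. We have $\mathrm{out}(t0^i)=H(t0^i)$. This is trivial if $t$ has one piece. Otherwise both sides equal the output of the last piece of $t0^i$: the left side by (D) and (R′), the right side by (L′). By the induction hypothesis for $0^iv$,
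$$\mathrm{out}(w)=\mathrm{out}(t)\,\mathrm{out}(0^i)\,H(v)=\mathrm{out}(t0^i)\,H(v)=H(w).$$

Condition (L′) concerns the words $x\in0^+$ with $q_0x1$ defined, and the words $x\in10^*$ with $px1$ defined for some state $p$. So (L′) and (R′) are tested by the graphs of Section 2, restricted to words in $0^*\cup10^*$ and with the component $q$ started in $q_0$ or $p$ as appropriate.

Only the lookahead sets $\Lambda(0^i)$ and $1*\Lambda(0^i)$ occur. The former form an increasing chain, so there are at most $2n$ sets in all. The test therefore takes polynomial time. ∎

## 5. The exact state complexity

We prove Theorem 4. The lower bounds of [1] use fooling sets. We gain the missing factor by pumping inside one long accepting run.

Let $m=n-1\ge2$. The states are $R=\{1,\dots,m\}$ and the only accepting state $f$. The initial state is $1$. There are four letters.

- $\rho$ and $\sigma$ fix $f$ and generate all permutations of $R$.
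- $\mathsf u$ exchanges $1$ and $f$, and fixes the other states.
- $\mathsf d$ sends $f$ to $1$, is undefined on $1$, and fixes the other states.

This automaton is trim.

### Lists

For a word $x$, take in order the positions before $|x|$ at which the scanner starts a token or halts. Run the automaton from each of them to the end of $x$. Discard undefined results, and keep only the first occurrence of each state. Call the resulting sequence the *list* of $x$.

A run ending in $f$ gives a token that reaches the end of $x$. So $f$ can only be the last entry, and a nonempty $x$ lies in $C$ exactly when its list ends in $f$.

When a letter $a$ is appended, the scan is unchanged up to the first start whose run now ends in $f$. The token from that start then extends to the end. The only possible new start is $|x|$, when $x\in C$. So the list is updated as follows.

1. If $x\in C$, append the entry $1$.
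2. Apply $a$ to all entries, and delete undefined entries and later repetitions.
3. Delete everything after $f$.

In particular, words in $\rho,\sigma$ permute the entries of the list of a nonempty word. Before a nonempty continuation, the empty word behaves like a word with list $1$.

For $p\in R$, let $\pi$ be a word for the transposition $(1\ p)$, empty if $p=1$. Put $U_p=\pi\mathsf u\pi$ and $D_p=\pi\mathsf d\pi$. Let $L$ be a list over $R$, and write $L-p$ for $L$ with $p$ deleted. The update rule gives
$$
\begin{array}{llll}
D_p:& L\mapsto L-p,& Lf\mapsto (L-p)\,p;&\\
U_p:& L\mapsto L,& Lf\mapsto L\,p\,f&\text{if }p\notin L;\\
U_p:& L\mapsto L'f,& Lf\mapsto L'f&\text{if }L=L'pL''.
\end{array}
$$
The word $\mathsf u$ has list $f$, and $\mathsf d$ has the empty list. It follows that every list $L$ or $Lf$ without repetitions is the list of some nonempty word.

We treat both languages together. For $\mathcal L=C$ we use lists of the form $L$. For $\mathcal L=\Sigma^*\setminus C$ we use lists of the form $Lf$. Define two words in each case:

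| | $\mathcal L=C$ | $\mathcal L=\Sigma^*\setminus C$ |
|---|---|---|
| $\mathrm{trunc}_p$ | $U_pD_p$ | $U_pU_p$ |
| $\mathrm{del}_p$ | $D_p$ | $D_pU_p$ |

In both cases these words preserve the form of the list. The word $\mathrm{trunc}_p$ deletes the entries of $L$ after $p$, and does nothing if $p\notin L$. The word $\mathrm{del}_p$ deletes $p$.

For each $q\in R$ there is a *test word* $t_q$ with this property: if the list of a nonempty word $x$ has the chosen form, then $xt_q\in\mathcal L$ exactly when $L$ begins with $q$. To build it, apply $\mathrm{trunc}_p$ for all $p$ and then $\mathrm{del}_p$ for all $p\ne q$. This turns $L$ into $q$ if it began with $q$, and into the empty list otherwise. Then finish as follows.

- For $\mathcal L=C$, apply $U_q$.
- For the complement, apply $U_qD_pD_pU_q$ with any $p\ne q$. This sends $qf$ to the empty list and $f$ to $f$.

### One run with $m2^{m-1}$ distinct states

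For $O\subseteq R$ and $q\in R\setminus O$, say that $L$ *passes* $(O,q)$ if its first entry outside $O$ exists and equals $q$. Enumerate all $N=m2^{m-1}$ such pairs as $(O_1,q_1),\dots,(O_N,q_N)$, with $|O_i|$ nonincreasing. Then $O_N=\emptyset$.

For $i<N$, let the word $\alpha_i$ consist of:

1. $\mathrm{trunc}_{q_i}$;
2. $\mathrm{del}_p$ for one $p\in O_i$, if $|O_{i+1}|<|O_i|$;
3. a permutation taking $q_i$ to $q_{i+1}$ and the remaining elements of $O_i$ onto $O_{i+1}$.

Choose a nonempty $x_1$ whose list has the chosen form, with $L$ consisting of the elements of $O_1$ followed by $q_1$. Put
$$x_{i+1}=x_i\alpha_i,\qquad z_N=t_{q_N},\qquad z_i=\alpha_iz_{i+1}.$$
These words have two properties.

**(A)** For $x_i$, the list $L$ consists of the elements of $O_i$, in some order, followed by $q_i$.

**(B)** If the list of a nonempty word $x$ has the chosen form, then $xz_i\in\mathcal L$ exactly when $L$ passes $(O_i,q_i)$.

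Property (A) follows by induction on $i$. Property (B) follows by downward induction from three observations. The word $\mathrm{trunc}_q$ does not affect whether a list passes $(O,q)$. For $p\in O$, the list $L$ passes $(O,q)$ exactly when $L-p$ passes $(O\setminus\{p\},q)$. A permutation only renames the entries.

Fix an NFA for $\mathcal L$ and an accepting run on $x_1z_1$. Let $s_i$ be its state after $x_i$. We claim that $s_1,\dots,s_N$ are distinct.

Suppose $s_i=s_j$ with $i<j$, and put $\alpha=\alpha_i\cdots\alpha_{j-1}$. Then $x_i\alpha^kz_j\in\mathcal L$ for all $k\ge0$. Let $L_k$ be the part over $R$ of the list of $x_i\alpha^k$. By (B), and because $z_i=\alpha z_j$, every $L_k$ passes both $(O_j,q_j)$ and $(O_i,q_i)$.

*Case $q_i=q_j$.* Since $L_0$ passes $(O_j,q_j)$, property (A) gives $O_i\subseteq O_j$. As $|O_i|\ge|O_j|$, the two pairs are equal, a contradiction.

*Case $q_i\ne q_j$.* The list $L_1$ ends in $q_j$ by (A). It contains $q_i$ because it passes $(O_i,q_i)$. The next copy of $\alpha$ begins with $\mathrm{trunc}_{q_i}$, and therefore deletes the entry $q_j$.

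Now $\alpha$ creates no entries. It deletes some and moves the others by a fixed permutation of $R$. Let $e\ge1$ be the order of that permutation. An entry $q_j$ of $L_{1+e}$ could only descend from the entry $q_j$ of $L_1$, which was deleted. So $L_{1+e}$ does not pass $(O_j,q_j)$, a contradiction.

This proves the claim.

### The remaining states for $C$

Let $y=U_1U_2D_2t_1$. The word $U_1U_2D_2$ acts on lists of either form as follows.

- The one-entry list $f$ becomes the list $1,2$.
- A list beginning with $1$ or $2$ becomes the one-entry list $2$.
- A first entry $p\ge3$ stays first.
- The empty list stays empty.

The result never contains $f$, so the test $t_1$ applies. Hence, for nonempty $x$, we have $xy\in C$ exactly when the list of $x$ is $f$.

The word $D_pU_p$ deletes $p$ from lists of either form. For $O\subseteq R$ put
$$y_O=\Big(\prod_{p\in O}D_pU_p\Big)\,y.$$
Then $xy_O\in C$ exactly when the list of $x$ is $Lf$ with $L\subseteq O$. Since the empty word behaves like the list $1$, we also have $y_O\notin C$.

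Choose $x_O$ whose list consists of the elements of $O$ followed by $f$. Let $s_O$ be the state after $x_O$ on an accepting run on $x_Oy_O$.

- The states $s_O$ are distinct, since $x_Oy_{O'}\notin C$ whenever $O\not\subseteq O'$.
- They differ from every $s_i$, since $x_iy_O\notin C$.
- Since $\varepsilon\in C$, some state is both initial and final. It is no $s_O$, because $y_O\notin C$. It is no $s_i$, because $x_i\notin C$.

The NFA therefore has at least
$$m2^{m-1}+2^m+1=(n+1)2^{n-2}+1$$
states.

### The remaining states for the complement

For $P\subseteq R$ put $v_P=\prod_{p\in R\setminus P}U_p$. For nonempty $x$, we have $xv_P\notin C$ exactly when all entries of the list of $x$ lie in $P$.

Choose a nonempty $u_P$ whose list consists of the elements of $P$, and take the state after $u_P$ on an accepting run on $u_Pv_P$. These $2^m$ states are distinct, since $u_Pv_{P'}\in C$ whenever $P\not\subseteq P'$. They differ from every $s_i$, since here the list of $x_i$ ends in $f$ and so $x_iv_P\in C$.

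This gives at least $m2^{m-1}+2^m=(n+1)2^{n-2}$ states and completes the proof of Theorem 4. ∎
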